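\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\VM}{\mathrm{V}_M}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\db}{\bar\partial}

\begin{document}

\title[The volume threshold for harmonic functions]{The volume threshold for polynomial growth harmonic functions in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete three-manifold with non-negative Ricci curvature and asymptotic volume ratio $\VM>\frac12$ carries non-constant harmonic functions of polynomial growth, and that $\frac12$ cannot be replaced by any smaller number. Nothing is assumed about the tangent cones at infinity. More generally, if $\VM>\frac{k}{k+1}$ and $k/\VM<d<k+1$, then the harmonic functions of growth at most $d$ form a space of dimension exactly $(k+1)^2$, and all of them have bounded frequency. The main step is a sharp upper bound, in terms of the area, for the eigenvalues of a positively curved two-sphere.
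\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M^n$ be a complete non-compact Riemannian manifold with $Rc\geq0$, and fix $p\in M$. We write $\HH_d(M)$ for the space of harmonic functions satisfying $|u|\leq C(1+d(p,\cdot))^d$, and
\[
\VM=\lim_{r\to\infty}\frac{\mathrm{Vol}(B_r(p))}{\omega_nr^n}\in[0,1].
\]
Colding and Minicozzi \cite{CM1} proved Yau's conjecture that $\HH_d(M)$ is finite dimensional. This paper concerns the opposite question, emphasized by Xu \cite{Xu2}: if $\VM>0$, must some $\HH_d(M)$ contain a non-constant function?

The answer is yes when the tangent cone at infinity is unique, by Ding \cite{Ding} and Xu \cite{Xu1}; the dimensions in that case were studied by Huang \cite{Huang}. Tangent cones need not be unique \cite{Per,CN}. For that situation \cite[Theorem 4.3]{Xu1} gives existence provided that the spectra of all the cross-sections have a common gap. By a compactness argument this applies when $\VM$ is close enough to $1$, and \cite{Xu2} applies it to Perelman's example. It is also shown in \cite{Xu2} that existence would follow from a conjectural quantitative unique continuation property.

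In dimension three we find the exact amount of volume that forces existence. Below, $\mathscr{F}_u$ is the frequency function of Colding and Minicozzi \cite{CM2}, recalled in Section \ref{sec exist}.

\begin{theorem}\label{thm exist}
Let $M^3$ be complete with $Rc\geq0$. If $\VM>\frac12$, then $M$ admits non-constant harmonic functions of polynomial growth. More precisely, if $k\geq1$ is an integer and $\VM>\frac{k}{k+1}$, then
\[
\dim\HH_d(M)=(k+1)^2\qquad\text{for all }\ \frac{k}{\VM}<d<k+1,
\]
and $\sup_{r>0}\mathscr{F}_u(r)<\infty$ for every non-constant $u$ in this space.
\end{theorem}

The constant $\frac12$ is optimal.

\begin{theorem}\label{thm example}
For every $v\in(0,\frac12)$ there is a complete smooth metric on $\mathbb{R}^3$ with $Rc\geq0$ and $\VM=v$, for which every harmonic function of polynomial growth is constant.
\end{theorem}

Theorem \ref{thm exist} also bears on two other problems. Colding and Minicozzi conjectured that harmonic functions of polynomial growth have bounded frequency when $\VM>0$. This was proved for linear growth in \cite[Theorem 1.5]{Xu2}, and we obtain it for all growth rates below $k+1$, when $n=3$ and $\VM>\frac k{k+1}$. In the same range we obtain the Euclidean bound $\dim\HH_k(M)\leq(k+1)^2$ asked for by Yau. That bound fails in large degrees, even for $\VM$ close to $1$ \cite{OAI}.

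Theorem \ref{thm exist} rests on the following estimate. Eigenvalues are listed with multiplicity as $0=\lambda_0<\lambda_1\leq\cdots$.

\begin{theorem}\label{thm eigen}
Let $X$ be a smooth two-sphere with Gauss curvature $K\geq1$ and area $4\pi v$. Then for every integer $k\geq1$,
\begin{equation}\label{eq eigen}
k(k+1)\leq\lambda_{k^2}(X)\leq\lambda_{(k+1)^2-1}(X)\leq\frac kv\Big(\frac kv+1\Big).
\end{equation}
\end{theorem}

The lower bound is due to Lin, Wang and Xu \cite{LWX}, who used it to prove Yau's bound on three-manifolds with non-negative sectional curvature and $\VM>0$. Our contribution is the upper bound. For $v\geq\frac k{k+1}$ it is attained by the spherical football with two cone angles $2\pi v$, which is a limit of smooth spheres with $K\geq1$. The sharp bound $\lambda_j\leq 2j/v$ for arbitrary metrics on the sphere \cite{Her,KNPP} is not sufficient here, since we need $\lambda_3<6$ for all $v>\frac12$.

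Below the threshold, Theorem \ref{thm eigen} still gives a lower bound for the dimension if the tangent cone is unique.

\begin{cor}\label{cor unique}
Let $M^3$ be complete with $Rc\geq0$ and $\VM>0$. If its tangent cone at infinity is unique, for instance if the sectional curvature is non-negative, then $\dim\HH_d(M)\geq\lceil \VM d\rceil^2$ for all $d>0$.
\end{cor}

Our test functions for (\ref{eq eigen}) are inner products of holomorphic sections of a line bundle of constant curvature. Holomorphic sections were used to bound $\lambda_1$ in \cite{BLY}. We reduce the estimate of the Rayleigh quotients to a correlation inequality for matrix-valued plurisubharmonic functions on a K\"ahler cone over $X$. Its model is the scalar inequality of Barthe and Cordero-Erausquin \cite{BC} on $\mathbb{C}^n$. The curvature enters as it does in the theorem of Ni and Tam \cite{NT} that the heat flow preserves plurisubharmonicity. We do not use either result, and carry out all computations directly on $(0,\infty)\times X$.

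The paper is arranged as follows. Part I proves Theorem \ref{thm eigen}. In Part II, Section \ref{sec exist} deduces Theorem \ref{thm exist} and Corollary \ref{cor unique}, and Sections \ref{sec steer} and \ref{sec example} prove Theorem \ref{thm example}. We do not settle the case $\VM=\frac12$, nor find the threshold for $n\geq4$.

\section*{Part I. Eigenvalues of positively curved spheres}

In this part $X$ is as in Theorem \ref{thm eigen}; note that $v\leq1$ by Gauss--Bonnet. For a local oriented orthonormal frame $e_1,e_2$ put
\[
\partial=\nabla_{e_1}-i\nabla_{e_2},\qquad\db=\nabla_{e_1}+i\nabla_{e_2}.
\]
If $\mathcal K$ is the canonical bundle, $\partial$ maps sections of $\mathcal K^q$ to sections of $\mathcal K^{q+1}$, and its adjoint is $-\db$. On sections, $\Delta$ denotes the trace of the second covariant derivative. For a complex-valued function $F$ we have
\begin{equation}\label{eq basic}
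\partial\db F=\db\partial F=\Delta F,\qquad\Delta\partial F=\partial\Delta F+K\partial F,\qquad\int_X|\partial F|^2=\int_X|\nabla F|^2 .
\end{equation}

\section{A correlation inequality}

On $(0,\infty)\times X$, with coordinate $\rho$ on the first factor, consider
\[
d\nu=\rho e^{-\rho}\,d\rho\,dA,\qquad L=\rho\partial_\rho^2+(2-\rho)\partial_\rho+\rho^{-1}\Delta .
\]
A prime denotes $\partial_\rho$. Matrices carry the inner product $\langle A,B\rangle=\mathrm{Re}\,\mathrm{tr}(AB^*)$, and $(\cdot,\cdot)$, $\|\cdot\|$ refer to $L^2(\nu)$.

Fix $m\geq1$. Let $\mathcal A$ be the real span of the constant Hermitian $m\times m$ matrices and of the functions $\rho^aZ_0(x)$, where $a\geq1$ and $Z_0$ is smooth with values in Hermitian matrices. The operator $L$ is symmetric on $\mathcal A$.

Let $\varphi_j$ be an orthonormal basis of real eigenfunctions of $X$, and write $\lambda_j=\beta_j(\beta_j+1)$ with $\beta_j\geq0$. Lichnerowicz's theorem gives $\beta_j\geq1$ for $j\geq1$. With $\mathrm L_l^{(\cdot)}$ denoting Laguerre polynomials, the functions
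\begin{equation}\label{eq basis}
\rho^{\beta_j}\,\mathrm L_l^{(2\beta_j+1)}(\rho)\,\varphi_j(x),\qquad j,l\geq0,
\end{equation}
form an orthogonal basis of $L^2(\nu)$. They are eigenfunctions of $-L$ with eigenvalues $\beta_j+l$, and their products with constant Hermitian matrices belong to $\mathcal A$.

For $Z\in\mathcal A$ define
\[
H(Z)=\begin{pmatrix}A&P\\Q&C\end{pmatrix}
=\begin{pmatrix}\rho Z''+Z'&\db Z'\\ \partial Z'&Z'+\rho^{-1}\Delta Z\end{pmatrix}.
\]
This is a Hermitian endomorphism of $E=(\mathbb C\oplus\mathcal K)\otimes\mathbb C^m$, bounded near $\rho=0$. Geometrically, $H$ is the complex Hessian and $L$ is the Ornstein--Uhlenbeck operator, on circle-invariant functions on the K\"ahler cone over $X$.

\begin{lemma}\label{lem isometry}
For $Z,W\in\mathcal A$ we have $(H(Z),H(W))=(LZ,LW)$.
\end{lemma}

\begin{proof}
By polarization we may take $W=Z$. Put $y=\rho Z'$, so that $A=y'$, $C=\rho^{-1}(y+\Delta Z)$ and $LZ=A+C-y$. By (\ref{eq basic}),
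\[
\int_X\big(|P|^2+|Q|^2\big)=-2\int_X\langle Z',\Delta Z'\rangle.
\]
Expanding the squares gives
\[
\rho e^{-\rho}\int_X\big(|LZ|^2-|H(Z)|^2\big)
=\frac{d}{d\rho}\Big[e^{-\rho}\int_X\big((1-\rho)|y|^2+2\langle y,\Delta Z\rangle\big)\Big].
\]
The bracket tends to zero at infinity, and also at $\rho=0$ because $y=O(\rho)$.
\end{proof}

Define a parallel one-form with values in skew-Hermitian endomorphisms of $E$ by
\[
\Gamma(\xi_1e_1+\xi_2e_2)=-\frac12\begin{pmatrix}0&\xi_1+i\xi_2\\-(\xi_1-i\xi_2)&0\end{pmatrix}.
\]
Then $\nabla+\Gamma$ is a unitary connection on $E$. It induces the connection $\mathcal D=\nabla+[\Gamma,\cdot]$ on endomorphisms. Let $J=\mathrm{diag}(1,-1)$, so that $S^{\mathrm{off}}=\frac12(S-JSJ)$ is the off-diagonal part of an endomorphism $S$. Put
\[
\mathcal LS=\rho S''+(2-\rho)S'+\rho^{-1}\big(\mathrm{tr}\,\mathcal D^2S-(K-1)S^{\mathrm{off}}\big).
\]

\begin{lemma}\label{lem commute}
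The identity $H(LZ)=(\mathcal L-1)H(Z)$ holds pointwise.
\end{lemma}

\begin{proof}
Let $W=LZ$. Differentiating, and using $L(\rho^{-1})=\rho^{-1}$, we get
\[
W'=(L-1)Z'+\frac{A-C}{\rho},\qquad
\frac{\Delta W}{\rho}=(L-1)\frac{\Delta Z}{\rho}+\frac{2\Delta Z'}{\rho}.
\]
The sum of these equations gives the lower right entry of $H(W)$. Applying $\partial$ and $\db$ to the first one and using (\ref{eq basic}) gives the off-diagonal entries. Finally $A+C=L_0Z$, where $L_0=L+\rho\partial_\rho$ is homogeneous of degree $-1$ in $\rho$. Hence $L_0L=(L-1)L_0$, which determines the upper left entry. With $S=H(Z)$, the result is
\[
H(W)=(L-1)S+\frac1\rho\begin{pmatrix}C-A-2\Delta Z'&\db(A-C)-KP\\ \partial(A-C)-KQ&A-C+2\Delta Z'\end{pmatrix}.
\]
On the other hand, writing $\Gamma_a=\Gamma(e_a)$,
\[
\mathrm{tr}\,\mathcal D^2S=\Delta S+2\sum_a[\Gamma_a,\nabla_aS]+\sum_a[\Gamma_a,[\Gamma_a,S]].
\]
Matrix multiplication shows that the last two terms are
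\[
\begin{pmatrix}-\db Q-\partial P&\db(A-C)\\ \partial(A-C)&\db Q+\partial P\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}C-A&-P\\-Q&A-C\end{pmatrix}.
\]
Since $\db Q=\partial P=\Delta Z'$, the lemma follows.
\end{proof}

\begin{prop}\label{prop corr}
If $U,V\in\mathcal A$, and $H(U)$ and $H(V)$ are everywhere positive semidefinite, then $(U,-LV)\geq0$.
\end{prop}

\begin{proof}
\textbf{Step (1)}. Expand $U$ in the basis (\ref{eq basis}), and let $U_N$ be the $N$-th partial sum with the constant term omitted. Let $Z_N$ be the finite sum of eigenfunctions with $-LZ_N=U_N$ and no constant term. Since $LU\in L^2(\nu)$ and $L$ is symmetric on $\mathcal A$, we have $LU_N\to LU$ in $L^2(\nu)$. By Lemma \ref{lem isometry},
\begin{equation}\label{eq approx}
\|H(U_N)-H(U)\|\to0 .
\end{equation}
By Lemma \ref{lem commute}, $S=H(Z_N)$ satisfies
\begin{equation}\label{eq resolvent}
S-\mathcal LS=H(U_N).
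\end{equation}

\textbf{Step (2)}. For a Hermitian matrix $S$, let $S_-=\min(S,0)$ be its nearest point in the convex cone of negative semidefinite matrices. The map $S\mapsto S_-$ is Lipschitz, commutes with unitary conjugation, and is monotone: $\langle S-T,S_--T_-\rangle\geq0$. Taking difference quotients in parallel unitary frames, we get almost everywhere
\[
\langle S',(S_-)'\rangle\geq0,\qquad\langle\mathcal DS,\mathcal DS_-\rangle\geq0 .
\]
Taking $T=JSJ$, we also get
\[
\langle S^{\mathrm{off}},S_-\rangle=\tfrac14\langle S-JSJ,\,S_--JS_-J\rangle\geq0 .
\]

Now pair (\ref{eq resolvent}) with $S_-$ and integrate by parts. Near $\rho=0$, the quantities $S$, $\rho S'$ and the derivatives of $S$ along $X$ are bounded. At infinity they grow polynomially. So all integrals converge and there are no boundary terms. As $K\geq1$, we obtain $(-\mathcal LS,S_-)\geq0$. Since $\langle H(U),S_-\rangle\leq0$, it follows that
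\[
\|S_-\|^2\leq(H(U_N),S_-)\leq(H(U_N)-H(U),S_-).
\]
By (\ref{eq approx}), $\|H(Z_N)_-\|\to0$.

\textbf{Step (3)}. By Lemma \ref{lem isometry} and $H(V)\geq0$,
\[
(U_N,-LV)=(H(Z_N),H(V))\geq-\|H(Z_N)_-\|\,\|H(V)\|.
\]
The left side tends to $(U,-LV)$, because $LV$ is orthogonal to the constants.
\end{proof}

\section{Products of holomorphic sections}

Let $\mathcal O(k)$ be the holomorphic line bundle of degree $k\geq 1$ on $X$. Give it a Hermitian metric whose curvature is a constant multiple of $dA$. For a non-zero holomorphic section $s$, the function $\Delta\log|s|^2$ is then constant away from the $k$ zeros of $s$. Integration shows that this constant is $-\alpha$, where
\[
\alpha=\frac{k}{v}\geq1 .
\]
Equivalently, $\db\partial s=-\alpha s$ for the Chern connection.

\begin{prop}\label{prop rayleigh}
Let $s_1,\dots,s_m,t_1,\dots,t_m$ be holomorphic sections of $\mathcal O(k)$, and let $F=\sum_is_i\bar t_i$ be the sum of their pointwise Hermitian products. Then
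\[
\int_X|\nabla F|^2\leq\alpha(\alpha+1)\int_X|F|^2 .
\]
\end{prop}

\begin{proof}
In a local unitary frame regard $s$ and $t$ as column vectors, so that $F=t^*s$ and $\partial F=t^*\partial s$. The matrix $ss^*$ is globally defined, and
\begin{equation}\label{eq ss}
\partial(ss^*)=(\partial s)s^*,\qquad\db(ss^*)=s(\partial s)^*,\qquad\Delta(ss^*)=(\partial s)(\partial s)^*-\alpha ss^* .
\end{equation}
Put $U=\rho^\alpha tt^*$ and $V=\rho^\alpha ss^*$, which belong to $\mathcal A$. By (\ref{eq ss}),
\[
H(V)=\rho^{\alpha-1}\begin{pmatrix}\alpha s\\ \partial s\end{pmatrix}\begin{pmatrix}\alpha s\\ \partial s\end{pmatrix}^{*}\geq0,
\]
and likewise $H(U)\geq0$. Moreover
\[
-LV=\alpha\rho^\alpha ss^*-\rho^{\alpha-1}\big(\alpha(\alpha+1)+\Delta\big)(ss^*).
\]
Put $c=\int_0^\infty\rho^{2\alpha}e^{-\rho}d\rho$, so that $\int_0^\infty\rho^{2\alpha+1}e^{-\rho}d\rho=(2\alpha+1)c$. Proposition \ref{prop corr} and (\ref{eq ss}) give
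\[
0\leq\frac{(U,-LV)}{c}=\int_X\big\langle tt^*,(\alpha^2-\Delta)(ss^*)\big\rangle
=\int_X\big(\alpha(\alpha+1)|F|^2-|\partial F|^2\big).
\]
We conclude by (\ref{eq basic}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm eigen}]
In an affine coordinate $z$ on $X\cong\mathbb{CP}^1$, the functions $F$ in Proposition \ref{prop rayleigh} are the linear combinations of $z^i\bar z^j$, $0\leq i,j\leq k$, multiplied by one fixed positive function. They form a complex vector space of dimension $(k+1)^2$. The min-max principle gives the upper bound.

For completeness we include a proof of the lower bound of \cite{LWX}. Sections $\sigma$ of $\mathcal K^q$ satisfy the Bochner identity
\[
\int_X|\db\sigma|^2=\int_X|\partial\sigma|^2+2q\int_XK|\sigma|^2 .
\]
Let $\mu^q_0\leq\mu^q_1\leq\cdots$ be the eigenvalues of $\partial^*\partial$ on $\mathcal K^q$, for $q\geq0$. The kernel consists of the conjugates of the holomorphic sections of $\mathcal K^{-q}$, and has dimension $2q+1$. The remaining eigenvalues are the non-zero eigenvalues of $\partial\partial^*$ on $\mathcal K^{q+1}$. By the Bochner identity, the latter operator is at least $\partial^*\partial+2(q+1)$. Hence $\mu^q_{j+2q+1}\geq\mu_j^{q+1}+2(q+1)$. Applying this for $q=0,\dots,k-1$ yields $\lambda_{k^2}=\mu^0_{k^2}\geq k(k+1)$.
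\end{proof}

\begin{remark}
The football $dr^2+v^2\sin^2r\,d\theta^2$ has eigenvalues $\beta(\beta+1)$, where $\beta=j+|l|/v$ with $j\geq0$ and $l\in\mathbb Z$. If $v\geq\frac k{k+1}$, the first $(k+1)^2$ of them are those with $j+|l|\leq k$, and the largest has $\beta=k/v$. So the upper bound in (\ref{eq eigen}) is sharp in this range.
\end{remark}

\section*{Part II. Harmonic functions on three-manifolds}

\section{Existence and frequency above the threshold}\label{sec exist}

In this section $M^3$ is complete with $Rc\geq0$ and $\VM=v>0$. Every tangent cone at infinity is a metric cone $C(X)$, where $X$ has area $4\pi v$ \cite{CC1,CC2}. Define its \emph{degrees} $\alpha_j(X)\geq0$ by $\alpha_j(\alpha_j+1)=\lambda_j(X)$.

\begin{lemma}\label{lem degrees}
For every tangent cone at infinity and every $k\geq1$,
\[
\alpha_{(k+1)^2-1}(X)\leq\frac kv,\qquad\alpha_{(k+1)^2}(X)\geq k+1 .
\]
\end{lemma}

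\begin{proof}
With its two-dimensional Hausdorff measure, $X$ is an $\mathrm{RCD}(1,2)$ space \cite{Ket}. It is therefore an Alexandrov surface of curvature at least $1$ \cite{LS}. Since $C(X)$ is a topological manifold \cite{ST}, $X$ is a sphere. Such a surface is a Gromov--Hausdorff limit of smooth spheres with $K\geq1$; this goes back to Alexandrov, see \cite{IRV}. Areas and eigenvalues converge along such a sequence \cite{CC2,CC3}. So (\ref{eq eigen}) holds for $X$.
\end{proof}

Let $\|u\|_r^2$ denote the average of $u^2$ over the ball of radius $r$ about the base point. Suppose that $R_i\to\infty$ and $(M,R_i^{-2}g,p)\to C(X)$. We use three standard facts; see \cite{Ding,Xu1}, and in particular \cite[Lemma 4.1]{Xu1} for the third.
\begin{enumerate}
\item[(i)] Harmonic functions on $B_{aR_i}(p)$ with $\|u_i\|_{aR_i}$ bounded subconverge, locally uniformly, to a harmonic function on the ball of radius $a$ in $C(X)$.
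\item[(ii)] A harmonic function $w$ on such a ball has an expansion $\sum c_jr^{\alpha_j}\varphi_j$. In particular $\|w\|_r^2=\sum a_jr^{2\alpha_j}$ with $a_j\geq0$.
\item[(iii)] Each $r^{\alpha_j}\varphi_j$ is, on the unit ball, a uniform limit of harmonic functions on $B_{R_i}(p)$.
\end{enumerate}

The next proposition is a form of the three circles argument of \cite{Ding,Xu1,Huang}. Let $N_X(\gamma)$ be the number of indices $j\geq 0$ with $\alpha_j(X)<\gamma$.

\begin{prop}\label{prop circles}
Suppose that $\gamma>0$ is not a degree of any tangent cone at infinity. Then there are $R_0>0$ and a tangent cone $C(X)$ such that, for all $d<\gamma$,
\[
\dim\HH_d(M)\leq N_X(\gamma)\leq\dim\HH_\gamma(M).
\]
Moreover, with $r_j=2^jR_0$, every $u\in\HH_d(M)$ satisfies
\begin{equation}\label{eq doubling}
\|u\|_{r_{j+1}}\leq2^\gamma\|u\|_{r_j}\qquad\text{for all }j\geq0 .
\end{equation}
\end{prop}

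\begin{proof}
\textbf{Step (1)}. There is $R_0$ such that, for $r\geq R_0$ and $u$ harmonic on $B_{2r}(p)$,
\begin{equation}\label{eq three}
\|u\|_{2r}\leq2^\gamma\|u\|_r\quad\Longrightarrow\quad\|u\|_r\leq2^\gamma\|u\|_{r/2}.
\end{equation}
Otherwise, normalize a sequence of counterexamples by $\|u\|_r=1$. By (i) we get a harmonic function $w$ on the ball of radius $2$ in a tangent cone, with $\|w\|_1=1$, $\|w\|_2\leq2^\gamma$ and $\|w\|_{1/2}\leq2^{-\gamma}$. By (ii),
\[
\sum_ja_j\big(4^{\alpha_j-\gamma}+4^{\gamma-\alpha_j}-2\big)\leq0,\qquad\sum_ja_j=1 .
\]
This forces some $\alpha_j$ to equal $\gamma$, a contradiction.

Choose a subsequence $R_i$ of the radii $r_j$ along which $M$ converges to a cone $C(X)$. Put $m=N_X(\gamma)$.

\textbf{Step (2)}. Apply (iii) to the $m$ functions $r^{\alpha_j}\varphi_j$ with $\alpha_j<\gamma$. For large $i$ we get an $m$-dimensional space of harmonic functions on $B_{R_i}(p)$, on which $\|u\|_{R_i}\leq2^\gamma\|u\|_{R_i/2}$. By (\ref{eq three}), these functions satisfy $\|u\|_{r_j}\leq2^{\gamma j}\|u\|_{R_0}$ whenever $r_j\leq R_i$. Choose a basis orthonormal for $\|\cdot\|_{R_0}$, and let $i\to\infty$ along a subsequence. We obtain $m$ orthonormal harmonic functions on $M$ with the same bounds for all $j$. By the mean value inequality they lie in $\HH_\gamma(M)$.

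\textbf{Step (3)}. Let $u\in\HH_d(M)$ with $d<\gamma$. If (\ref{eq doubling}) failed for one $j$, then by (\ref{eq three}) it would fail for all larger $j$, contradicting the growth of $u$. So (\ref{eq doubling}) holds. Now take a basis of $\HH_d(M)$ orthonormal for $\|\cdot\|_{R_i}$. By (\ref{eq doubling}) and (i), it subconverges to an orthonormal family of harmonic functions on $C(X)$ of growth at most $\gamma$. By (ii), such a family has at most $m$ members.
\end{proof}

Let $G$ be the minimal positive Green function with pole $p$, and let $b=(4\pi G)^{-1}$. The frequency of a harmonic function $u$ is $\mathscr F_u=D/I$, where
\[
I(r)=r^{-2}\int_{b=r}u^2|\nabla b|,\qquad D(r)=r^{-1}\int_{b\leq r}|\nabla u|^2 .
\]

\begin{proof}[Proof of Theorem \ref{thm exist}]
Since $v>\frac k{k+1}$, the interval $(k/v,k+1)$ is not empty. By Lemma \ref{lem degrees}, no $\gamma$ in this interval is a degree of a tangent cone, and $N_X(\gamma)=(k+1)^2$ for every tangent cone. Apply Proposition \ref{prop circles} once with $\gamma=d$ and once with $\gamma\in(d,k+1)$. This gives $\dim\HH_d(M)=(k+1)^2$, together with (\ref{eq doubling}).

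It remains to bound the frequency. As $v>0$, the Li--Yau estimate shows that $b$ is comparable to $d(p,\cdot)$. The Cheng--Yau gradient estimate then gives
\[
D(r)\leq C\sup_{B_{Cr}(p)}u^2 .
\]
For a regular value $r$ of $b$, let $\tilde u$ be the harmonic function on $\{b<r\}$ with boundary values $u^2$. Then $u^2\leq\tilde u$, and Green's formula gives $4\pi\tilde u(p)=I(r)$. By Harnack's inequality,
\[
\sup_{B_{cr}(p)}u^2\leq CI(r).
\]
Since $I$ is non-decreasing, this holds for all $r$ after decreasing $c$. Together with (\ref{eq doubling}) and the mean value inequality, the two estimates bound $\mathscr F_u(r)$ for large $r$. On bounded intervals $\mathscr F_u$ is bounded by \cite[Corollary 5.4]{Xu2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor unique}]
Let $k=\lceil vd\rceil-1$, so that $k/v<d$. The degrees of the tangent cone form a discrete set, so we can choose $\gamma\in(k/v,d)$ which is not a degree. Proposition \ref{prop circles} and Lemma \ref{lem degrees} give $\dim\HH_d(M)\geq N_X(\gamma)\geq(k+1)^2$.
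\end{proof}

\section{Changing the decay rate of a potential}\label{sec steer}

To prove Theorem \ref{thm example} we argue by duality. If the potential of a source $f$ is very small on a large sphere, then $\int fu$ is very small for every harmonic function $u$ of moderate growth. We will arrange this for one source after another.

Transferring a solution to faster decaying modes is the idea behind the counterexamples to unique continuation of Pli\'s \cite{Plis} and Miller \cite{Mil}. Varying the cross-section with a fixed volume form, while keeping $Rc\geq0$, follows \cite{Per,CN}. Non-unique tangent cones were used in \cite{OAI} for the opposite purpose of producing too many harmonic functions.

Fix $v\in(0,\frac12)$ and numbers $a_1>0$ and $\kappa$ with $v<a_1^2<\kappa<\frac12$. Let $dA$ be the area form of the unit round metric $h_\circ$ on $S^2$. Let $\mathcal M$ be the set of smooth metrics on $S^2$ with area form $dA$ and curvature at least $\kappa$. We call a smooth metric
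\[
g=dr^2+\varrho(r)^2h_r
\]
on $\mathbb R^3$ \emph{admissible with end $(h,a)$} if the following hold:
\begin{itemize}
\item $Rc\geq0$, and $g$ is Euclidean on $B_1=\{r<1\}$;
\item every $h_r$ has area form $dA$;
\item for large $r$, we have $h_r=h\in\mathcal M$ and $\varrho'=a\in(\sqrt v,a_1]$.
\end{itemize}
In the coordinate $\sigma=\varrho/a$, the end is the cone $d\sigma^2+a^2\sigma^2h$.

Fix $f\in C_c^\infty(B_1)$ with $\int f=0$. Its \emph{potential} is the solution of $\Delta w=f$ that tends to zero at infinity. On the end, $w$ is a sum of terms $\sigma^{-1-\alpha}\varphi$ with $-\Delta_h\varphi=a^2\alpha(\alpha+1)\varphi$. The term with $\alpha=0$ is absent, because $\int f=0$. If the sum is not zero, we call the eigenfunction $\varphi$ belonging to the smallest $\alpha$ that occurs the \emph{leading term} of $w$. It is considered up to a non-zero factor.

\begin{prop}\label{prop follow}
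Let $(h_s,\varphi_s)$, $0\leq s\leq1$, be a smooth path, where $h_s\in\mathcal M$ and $\varphi_s$ is a non-constant eigenfunction of $h_s$. Let $g$ be admissible with end $(h_0,a)$, and suppose that the potential of $f$ has leading term $\varphi_0$. Given $\eta>0$ and a compact set, there is an admissible metric $\tilde g$ with these properties: it equals $g$ on that set, it has end $(h_1,\tilde a)$ with $a-\eta<\tilde a\leq a$, and its potential has leading term $\varphi_1$.
\end{prop}

\begin{proof}
We show that for small $\varepsilon$ one can pass from $s$ to $s+\varepsilon$, changing the metric only arbitrarily far out and decreasing $a$ by at most $C\varepsilon^2$. The constant $C$ and the allowed size of $\varepsilon$ will be uniform in $s\in[0,1]$ and $a\in[\sqrt v,a_1]$. Then $1/\varepsilon$ such steps prove the proposition.

By compactness, we may assume that $(s,a)$ is close to a fixed pair $(s_0,a_0)$. Choose $\Lambda$ larger than the eigenvalue of $\varphi_{s_0}$ and not in the spectrum of $h_{s_0}$. Let $\Pi_s$ be the orthogonal projection of $L^2(dA)$ onto the span of the eigenfunctions of $h_s$ with eigenvalues in $(0,\Lambda)$. It depends smoothly on $s$ near $s_0$.

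Rescale $g$ so that it is exactly conical on $\{\sigma\geq\delta\}$. We may take $\delta$ as small as we like, and $o(1)$ will refer to $\delta\to0$. After multiplication by a constant, $w$ converges on $\{\sigma\geq\frac12\}$ to
\[
w_0=\sigma^{-1-\alpha}\varphi_s,
\]
both in the Dirichlet norm and locally uniformly.

\textbf{Step (1)}. We define the new metric. Let $k$ be a smooth field of $h_s$-self-adjoint trace-free endomorphisms of $TS^2$, compactly supported in $(1,2)\times S^2$. It will range over a finite dimensional space, chosen in Step (2), with norm $|k|$. Let $\chi$ be a smooth function which is $0$ on $(0,2]$ and $1$ on $[3,\infty)$, with values in $[0,1]$. Put
\[
\tilde h_\sigma=h_s(e^k\cdot,\cdot)\quad\text{for }\sigma\leq2,\qquad\tilde h_\sigma=h_{s+\varepsilon\chi(\sigma)}\quad\text{for }\sigma\geq2 .
\]
All these metrics have area form $dA$. Let $\tilde\varrho=a\sigma$ near $\sigma=\frac12$, and $\tilde\varrho''=-C_2\varepsilon^2\zeta$. Here $\zeta\geq0$ is a fixed smooth function, supported in $(\frac12,4)$ and equal to $1$ on $[1,3]$. The constant $C_2$ is chosen in Step (4), and we assume $C_2\varepsilon\leq1$.

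Set $\tilde g=d\sigma^2+\tilde\varrho^2\tilde h_\sigma$ on $\{\sigma\geq\frac12\}$ and $\tilde g=g$ elsewhere. Its end is an exact cone with cross-section $h_{s+\varepsilon}$ and slope $a-O(C_2\varepsilon^2)$.

\textbf{Step (2)}. We compute the effect of $k$. The Dirichlet form of $\tilde g$ on $\{\sigma\geq\frac12\}$ is
\[
\int\big(\tilde\varrho^2u_\sigma^2+|\nabla^Su|^2_{\tilde h_\sigma}\big)\,d\sigma\,dA,
\]
where $\nabla^S$ is the gradient along $S^2$. Its coefficients differ from those of $g$ by a relative error $O(|k|+\varepsilon)$. The new potential is $\tilde w=w+z$, where $z$ is given by the Lax--Milgram theorem in the completion of $C_c^\infty$ for the Dirichlet norm. In that norm, and uniformly in $\delta$,
\[
z=z_k+O(\varepsilon+|k|^2),
\]
where $z_k$ solves
\[
\int\langle\nabla z_k,\nabla\xi\rangle_g\,dV_g=\int h_s(k\nabla^Sw,\nabla^S\xi)\,d\sigma\,dA\qquad\text{for all }\xi .
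\]
The Dirichlet norm controls the $L^2$ norm of the trace on $\{\sigma=5\}$.

For $\psi$ in the range of $\Pi_s$, let $G_\psi$ be the finite energy solution, on the exact cone, of
\[
\int\langle\nabla G_\psi,\nabla\xi\rangle\,dV=\int_{S^2}\xi(5,\cdot)\psi\,dA\qquad\text{for all }\xi .
\]
If $\psi$ is an eigenfunction, then on $\{\sigma\leq5\}$ the function $G_\psi$ is a positive multiple of the growing mode $\sigma^{\alpha_\psi}\psi$. Cutting off $G_\psi$ on $\{\delta\leq\sigma\leq2\delta\}$ shows that it differs from the corresponding solution for $g$ by $o(1)$ in the Dirichlet norm. Hence $\Pi_sz_k(5,\cdot)=Tk+o(1)|k|$, where
\[
\int_{S^2}(Tk)\psi\,dA=\int h_s(k\nabla^Sw_0,\nabla^SG_\psi)\,d\sigma\,dA .
\]

We claim that $T$ maps onto the range of $\Pi_s$. Suppose that $\psi$ is orthogonal to every $Tk$. Then the trace-free part of the symmetric product of $\nabla^S\varphi_s$ and $\nabla^SG_\psi$ vanishes on $(1,2)\times S^2$. At each point this forces one of the two vectors to vanish. By unique continuation, $\nabla^S\varphi_s\neq0$ on a dense set. So $\nabla^SG_\psi=0$ on $(1,2)\times S^2$, and therefore $\psi=0$.

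Choose a finite dimensional space of fields $k$ on which $T$ is an isomorphism at $(s_0,a_0)$. For nearby $s$, replace these fields by their $h_s$-self-adjoint parts. Then $T^{-1}$ is uniformly bounded near $(s_0,a_0)$.

\textbf{Step (3)}. We choose $k$. Consider the continuous map
\[
\Theta(k)=\Pi_s\Pi_{s+\varepsilon}\big(\tilde w(5,\cdot)-5^{-1-\alpha}\varphi_{s+\varepsilon}\big).
\]
By Step (2), for $|k|\leq1$,
\[
\Theta(k)=Tk+O(\varepsilon+|k|^2)+o(1),
\]
with constants independent of $C_2$. So there is a uniform $C_1$ such that $k\mapsto k-T^{-1}\Theta(k)$ maps the ball $\{|k|\leq C_1\varepsilon\}$ to itself, provided that first $\varepsilon$ and then $\delta$ are small. Brouwer's theorem gives a zero of $\Theta$ in this ball.

For small $\varepsilon$, $\Pi_s$ is injective on the range of $\Pi_{s+\varepsilon}$, and that range contains $\varphi_{s+\varepsilon}$. Thus
\[
\Pi_{s+\varepsilon}\tilde w(5,\cdot)=5^{-1-\alpha}\varphi_{s+\varepsilon}.
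\]
Since $\tilde g$ is conical on $\{\sigma\geq4\}$, the leading term of $\tilde w$ is $\varphi_{s+\varepsilon}$.

\textbf{Step (4)}. We check the curvature. The endomorphism $B=\frac12\tilde h^{-1}\partial_\sigma\tilde h$ is trace-free, because the area form is fixed. Let $\tilde K$ be the curvature of $\tilde h_\sigma$. The Gauss, Codazzi and Riccati equations give
\[
Rc(\partial_\sigma,\partial_\sigma)=-\frac{2\tilde\varrho''}{\tilde\varrho}-|B|^2,\qquad Rc(\partial_\sigma,\cdot)|_{TS^2}=\mathrm{div}_{\tilde h}B,
\]
and, as an endomorphism of $TS^2$,
\[
Rc|_{TS^2}=\frac{\tilde K-\tilde\varrho'^2-\tilde\varrho\tilde\varrho''}{\tilde\varrho^2}\,\mathrm{Id}-\partial_\sigma B-\frac{2\tilde\varrho'}{\tilde\varrho}B .
\]
Outside $1\leq\sigma\leq3$ we have $B=0$, so $Rc\geq0$ there. For $1\leq\sigma\leq3$, we have $B=O(\varepsilon)$ in $C^1$ and $\tilde K\geq\kappa-O(\varepsilon)$, with constants depending on $C_1$ but not on $C_2$. Since $\tilde\varrho'^2\leq a_1^2<\kappa$, the tangential block is at least a fixed $c>0$. The mixed terms are $O(\varepsilon)$, and the radial entry is at least $(cC_2-C)\varepsilon^2$. Choosing $C_2$ large and then $\varepsilon$ small gives $Rc\geq0$. Undoing the rescaling completes the step.
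\end{proof}

\section{Examples below the threshold}\label{sec example}

The condition $\kappa<\frac12$ enters only in the next lemma.

\begin{lemma}\label{lem crossing}
Let $\varphi$ be a spherical harmonic of degree $j\geq1$. There is a finite concatenation of paths as in Proposition \ref{prop follow} which joins $(h_\circ,\varphi)$ to $(h_\circ,\varphi^+)$, where $\varphi^+$ is a spherical harmonic of degree $j+1$.
\end{lemma}

\begin{proof}
Use the height $x\in[-1,1]$ and the longitude $\theta$ as coordinates on $S^2$. Let $\psi$ be smooth on $[-1,1]$ and positive inside, with $\psi(\pm1)=0$ and $\psi'(\pm1)=\mp2$. Then
\[
h_\psi=\psi^{-1}dx^2+\psi\,d\theta^2
\]
is a smooth metric on $S^2$ with area form $dA$ and curvature $-\psi''/2$. For integers $q\geq1$ put
\[
\psi_q=\kappa(1-x^2)+(1-\kappa)\frac{1-x^{2q}}{q}.
\]
Then $h_{\psi_1}=h_\circ$, and the segment from $\psi_1$ to $\psi_q$ gives a path in $\mathcal M$.

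On functions $y(x)\cos l\theta$, with $l\in\{0,1\}$, the Laplacian of $h_\psi$ has Rayleigh quotient
\[
\int_{-1}^1\big(\psi y'^2+l^2\psi^{-1}y^2\big)\Big/\int_{-1}^1y^2 .
\]
The eigenvalues $\lambda_{l,l}(\psi)<\lambda_{l,l+1}(\psi)<\cdots$ of this Sturm--Liouville problem are simple. So they and their eigenfunctions vary smoothly along the segment. For the round metric, $\lambda_{l,i}=i(i+1)$. For $\psi_\infty=\kappa(1-x^2)$, Legendre's equation gives $\lambda_{l,i}=\kappa\beta(\beta+1)$ with $\beta=i-l+l/\kappa$. Since $1/\kappa>2$,
\[
\lambda_{1,j}(\psi_1)<\lambda_{0,j+1}(\psi_1),\qquad\lambda_{1,j}(\psi_\infty)>\lambda_{0,j+1}(\psi_\infty).
\]
We have $\psi_\infty\leq\psi_q\leq\psi_\infty/\kappa$, and $\psi_q\to\psi_\infty$ pointwise. Thus the quadratic forms are uniformly equivalent, and their common domain embeds compactly in $L^2$. It follows that $\lambda_{l,i}(\psi_q)\to\lambda_{l,i}(\psi_\infty)$: the upper limit is bounded by dominated convergence, and the lower limit by weak compactness. So for large $q$ the segment contains a function $\psi_*$ with $\lambda_{1,j}(\psi_*)=\lambda_{0,j+1}(\psi_*)$.

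The path has four pieces. First move $\varphi$, through non-zero spherical harmonics of degree $j$, to the eigenfunction for $\lambda_{1,j}$. Follow this eigenfunction along the segment to $\psi_*$. Rotate it, inside the eigenspace of $h_{\psi_*}$, to the eigenfunction for $\lambda_{0,j+1}$. Finally follow that eigenfunction back to $h_\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm example}]
Choose $a_1>a_2>\cdots$ tending to $\sqrt v$. Choose a countable family of functions in $C_c^\infty(B_1)$ with integral zero, dense among the functions of integral zero in $L^2(B_1)$. Let $f_1,f_2,\dots$ list each member of the family infinitely often.

\textbf{Step (1)}. We construct admissible metrics $g_j$ with ends $(h_\circ,a_j)$, and radii $R_j$. Let $R_0=1$, and let $g_1$ be rotationally symmetric with concave $\varrho$.

Suppose that $g_j$ and $R_{j-1}$ are given. The potential of $f_j$ either vanishes on the end, or has a spherical harmonic as its leading term. In the second case, apply Lemma \ref{lem crossing} and Proposition \ref{prop follow} finitely many times, to make the degree of the leading term at least $j+1$. We do this outside $B_{2R_{j-1}}$, and keep the slope larger than $a_{j+1}$.

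The slope is less than $1$, so a spherical harmonic of degree $i$ has exponent $\alpha\geq i$. In both cases we therefore have an admissible metric $g_j'$ with round end, for which the potential $w_j$ of $f_j$ satisfies $|w_j|+r|\nabla w_j|=O(r^{-j-2})$. Choose $R_j>2R_{j-1}$ in the conical end, so large that
\begin{equation}\label{eq small}
|w_j|+R_j|\nabla w_j|\leq R_j^{-j-1}\qquad\text{on }\{r=R_j\}.
\end{equation}
Obtain $g_{j+1}$ from $g_j'$ by bending $\varrho$ concavely, outside $B_{2R_j}$, until its slope is $a_{j+1}$. This preserves $Rc\geq0$.

The metrics $g_j$ are eventually constant on each compact set. Their limit $g$ is smooth and complete, has $Rc\geq0$, and equals $g_j'$ on $B_{2R_j}$. The function $r$ is the distance from the origin. The sphere of radius $r$ has area $4\pi\varrho(r)^2$, and $\varrho'\to\sqrt v$. Hence $\VM=v$.

\textbf{Step (2)}. Let $u\in\HH_d(\mathbb R^3,g)$. The Cheng--Yau estimate gives $|u|+R_j|\nabla u|\leq CR_j^d$ on $\{r=R_j\}$. By Green's formula and (\ref{eq small}),
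\[
\Big|\int f_ju\Big|=\Big|\int_{r=R_j}\big(u\,\partial_rw_j-w_j\,\partial_ru\big)\Big|\leq CR_j^{d-j}\longrightarrow0 .
\]
Each member of our family occurs infinitely often among the $f_j$, so $u$ is orthogonal to all of them. Therefore $u$ is constant on $B_1$. By unique continuation it is constant on $\mathbb R^3$.
\end{proof}

\begin{question}
Does every complete three-manifold with $Rc\geq0$ and $\VM=\frac12$ carry a non-constant harmonic function of polynomial growth? Is $\VM>\frac12$ sufficient in dimensions $n\geq4$?
\end{question}

\end{document}
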